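\documentclass[a4paper, 11pt]{amsart}
\usepackage[margin=1.9cm,includefoot,footskip=30pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Sp}{\mathcal S}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\L{\mathcal L}
\def\O{\mathcal O}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{On the classification of non-big Ulrich vector bundles in higher dimension}
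\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify non-big Ulrich vector bundles of rank $r \ge n-4$ on smooth complex varieties of any dimension $n$ and any Picard number, and all of them when $n \le 6$. In every rank, we classify those of numerical dimension at most $n+r-5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X \subseteq \PP^N$ be a smooth irreducible complex variety of dimension $n \ge 1$, with hyperplane class $H$. A rank $r$ vector bundle $\E$ on $X$ is Ulrich if $\E(-1), \ldots, \E(-n)$ have no cohomology. Such a bundle is globally generated, and one expects it to be big unless $X$ is very special. In other words, the numerical dimension $\nu(\E)$ of $\O_{\PP(\E)}(1)$ should almost always be $n+r-1$.

Lopez and Mu\~noz \cite{lm} found all the exceptions for $n \le 3$. Building on \cite{ls}, Lopez, Mu\~noz and Sierra gave an almost complete list for $n=4$ in \cite{lms1}. In \cite{lms2} they treated quadrics, and described the varieties on which $\nu(\E) \le \frac n2+r-1$. Recently Lopez and Takahashi \cite{lt} settled the case of Picard number one.

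In this paper both the dimension and the Picard number are arbitrary. Most non-big Ulrich bundles turn out to have the following form.

\begin{defi}
\label{st}
We say that $(X,\O_X(1),\E)$ is a \emph{Steiner triple of type $(m,b)$} if there is a surjective morphism $f : X \to B$ onto a normal projective variety such that
\begin{itemize}
\item all fibers of $f$, taken with reduced structure, are linear spaces, and the general one has dimension $m$;
\item there are vector bundles $\mathcal A, \mathcal B$ on $B$, of ranks $b \ge 0$ and $r+b$, and an exact sequence
$$0 \to (f^*\mathcal A)(-1) \to f^*\mathcal B \to \E \to 0.$$
\end{itemize}
We say that a vector bundle is \emph{of type} $\H$ if it is isomorphic to $(\H/\O^{\oplus u}) \oplus \O^{\oplus t}$ for some trivial subbundle $\O^{\oplus u} \subset \H$, with $u,t \ge 0$.
\end{defi}

Let $Q_m$ be the smooth $m$-dimensional quadric. We denote by $\Sp$ ($m$ odd) and $\Sp',\Sp''$ ($m$ even) its spinor bundles, twisted so as to be Ulrich.

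\begin{bthm}
\label{main1}

\hskip 3cm

Let $X \subseteq \PP^N$ be a smooth irreducible variety of dimension $n$ and let $\E$ be a rank $r$ Ulrich vector bundle on $X$. Assume that $r \ge n-4$ or that $n \le 6$.

Then $\E$ is not big if and only if one of the following holds:
\begin{itemize}
\item[(i)] $(X,\O_X(1),\E)$ is a Steiner triple of type $(m,b)$ with $b \le m-1$;
\item[(ii)] a dense open subset of $X$ has a smooth projective morphism whose general fiber $F$ is one of:
\begin{itemize}
\item[(a)] a linear $\PP^m$, $m \ge 2$, with $\E_{|F}$ of type $\Omega_{\PP^m}(2)$;
\item[(b)] a linear $\PP^m$, $m \ge 5$ odd, with $\E_{|F}$ of type $\Omega^{m-2}_{\PP^m}(m-1)$;
\item[(c)] a quadric $Q_m$, with $\E_{|F}$ of type $\H$, where
$$\begin{array}{c|c|c|c|c|c}
m & 3 & 4 & 5 & 6 & 10 \\ \hline
\H & \Sp & \Sp',\ \Sp'',\ \Sp' \oplus \Sp'' & \Sp & \Sp',\ \Sp'',\ (\Sp')^{\oplus 2},\ (\Sp'')^{\oplus 2} & \Sp',\ \Sp''
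\end{array}$$
\item[(d)] a quadric $Q_6$, with $\E_{|F} \cong (\H/\O)^*(2)$, where $\H$ is $\Sp'$ or $\Sp''$ and $\O \subset \H$ is a subbundle.
\end{itemize}
\end{itemize}
\end{bthm}

When $n-m \le 3$, so always when $n \le 5$, the fibration in (ii) extends to a Mori contraction of $X$ (Remark \ref{glob}). All the cases occur. The hypothesis is optimal for this list, since a further example appears for $n=7$ and $r=n-5$ (Remarks \ref{occur} and \ref{cay}).

If the numerical dimension drops by at least four, no hypothesis on the rank is needed.

\begin{bthm}
\label{main2}

\hskip 3cm

Let $X \subseteq \PP^N$ be a smooth irreducible variety of dimension $n$ and let $\E$ be a rank $r$ Ulrich vector bundle on $X$.

Then $\nu(\E) \le n+r-5$ if and only if $(X,\O_X(1),\E)$ is a Steiner triple of type $(m,b)$ with $b \le m-4$.
\end{bthm}

Thus the drop by $\frac n2$ required in \cite[Thm.~2]{lms2} is replaced by a constant. The constant is optimal, because the spinor bundles on $Q_6$ have $\nu = n+r-4$.

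We do not obtain a classification in all ranks. What remains is contained in the range $2 \le r \le n-5$, $n+r-4 \le \nu(\E) \le n+r-2$. We expect $X$ to be fibered in linear spaces or quadrics there too, but we have not proved it.

A non-big Ulrich bundle determines a covering family of lines, and chains of these lines fiber an open subset of $X$ in Fano manifolds $F$. The difficulty is that $\E_{|F}$ is not Ulrich, and a priori not even $0$-regular. We get around it by using the linear resolution of $\E$ to produce linear sections of $X$ of small codimension in their span (Proposition \ref{key}). These are forced to lie in $F$, and they retain enough of the regularity of $\E$ to identify $F$.

\section{Notation and general facts on vector bundles}

We regard $\PP^N$ as the space of lines in a vector space $V$, and use the same letter for a point and for a vector representing it. The linear span of $Z$ is $\langle Z \rangle$. A \emph{linear section} of $X$ is $X \cap \Lambda$, for an arbitrary linear space $\Lambda$. Its irreducible components are taken with reduced structure. For a globally generated bundle $\E$ we set $\xi = \O_{\PP(\E)}(1)$, and we let
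$$\pi : \PP(\E) \to X, \qquad \varphi : \PP(\E) \to Y \subseteq \PP H^0(\E)$$
be the projection and the morphism given by $\xi$, with image $Y$. We let $\M_{\E}$ be the kernel of $H^0(\E) \otimes \O_X \to \E$.

\begin{remark}
\label{type}
A globally generated bundle $\E$ is big if and only if $s_n(\E^*) > 0$ \cite[Rmk.~2.2]{lm}. Hence, for $\H$ globally generated, a bundle of type $\H$ is big if and only if $\H$ is.

Moreover, if $\M_{\E} \cong \M_{\H}$ and $H^0(\H)^* \to H^0(\M_{\H}^*)$ is bijective, then $\E$ is of type $\H$. Indeed, $\M_{\E} \subset H^0(\E) \otimes \O_X$ then factors through a linear map $H^0(\H) \to H^0(\E)$, whose kernel and cokernel give $u$ and $t$. This applies to the bundles $\Omega_{\PP^m}(2)$ and $\Omega_{\PP^m}^{m-2}(m-1)$ for $m \ge 3$, and to sums of spinor bundles.
\end{remark}

Ulrich bundles are $0$-regular. Until the end of Section \ref{fib} we only assume that $\E$ is a $0$-regular vector bundle of rank $r$ on $X$, unless otherwise stated.

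\begin{notation}
\label{res}
As a sheaf on $\PP^N$, $\E$ has a linear resolution $L_\bullet$, with $L_j = (W^j)^* \otimes \O_{\PP^N}(-j)$ and $W^0 = H^0(\E)^*$. Transposing the differentials at $v \in V$ gives maps $W^j \to W^{j+1}$, $z \mapsto zv$. They make $\bigoplus W^j$ a module over the exterior algebra of $V$. The space
$$E_v = \{y \in W^0 : yv=0\}$$
is the dual of the fiber of $\E$ when $v \in X$, and it is zero when $v \in \PP^N \setminus X$. The scheme $\PP(\E)$ is defined by the bilinear equations $yv=0$. So, as shown in \cite[Thm.~2]{ls} for Ulrich bundles, $\pi$ identifies the fiber $\varphi^{-1}(y)$ with the linear space
$$\Pi_y = \{v \in \PP^N : yv=0\} \subseteq X.$$
Note also that $\M_{\E}(1)$ is globally generated.
\end{notation}

\begin{notation}
\label{kbe}
Suppose that $\E$ is not big. The general fiber of $\varphi$ has dimension
$$k = n+r-1-\nu(\E) \ge 1.$$
Let $Y^0 \subseteq Y$ be the open set where $\dim \Pi_y=k$. Over it $\varphi$ is a projective bundle $\PP(\F)$, with $\F^* \subset V \otimes \O_{Y^0}$, so $Y^0$ is smooth. Every fiber of $\varphi$ is a linear space containing a limit of general fibers. Hence, up to normalizing $Y$, the map $\varphi$ is an elementary Mori contraction of fiber type. Such a contraction maps no divisor to a subset of codimension at least $2$. Thus the complement of $\varphi^{-1}(Y^0)$ has codimension at least $2$.

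Let $\ell$ be a line in a general $\Pi_y$ and set
$$b = c_1(\E) \cdot \ell.$$
Since $\E_{|\ell}$ has a trivial quotient, $b=0$ when $r=1$. If $b \ge 1$, take a general $x \in X$ and a general line $\lambda$ in $\varphi(\pi^{-1}(x))$. Then $\lambda \subset Y^0$ and we set
$$e = \deg \F_{|\lambda}, \qquad \widetilde S = \varphi^{-1}(\lambda), \qquad S = \pi(\widetilde S).$$
We have $e \ge 1$. Otherwise $\Pi_y$ would be the same for all general $y \in E_x$, and $\E$ would be trivial on it.
\end{notation}

\begin{lemma}
\label{scroll}
We have $-K_X \cdot \ell = b+k+1$. If $b \ge 1$, then $S$ is a rational normal scroll of dimension $k+1$ spanning a $\PP^{k+e}$. It is a cone whose vertex contains $x$ and has dimension at least $k-e$. Moreover, in $H^*(\widetilde S,\Q)$,
\begin{align}
\label{c2} \ch_2(T_X)+\ch_2(\E)-\tfrac{k+1}{2}H^2 &= (b-e)\,\xi H, \\
\label{c3} \ch_3(T_X)-\ch_3(\E)-\tfrac{k+1}{6}H^3 &= -\xi\left(\ch_2(\E)+\tfrac e2 H^2\right).
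\end{align}
\end{lemma}
\begin{proof}
On $\varphi^{-1}(Y^0)$ the relative Euler sequences of $\pi$ and $\varphi$ give, omitting pull-backs,
$$\ch(T_X)+\ch(\E^*)\exp(\xi) = \ch(T_{Y^0})+\ch(\F^*)\exp(H).$$
The degree one part, on a line in a fiber of $\varphi$, is the first assertion. On $\widetilde S$ we have $\xi^2=0$, $\xi c_1(\E) = b\,\xi H$ and $\ch(\F^*) = k+1-e\xi$. So the parts of degree two and three are \eqref{c2} and \eqref{c3}.

Finally, $\F_{|\lambda}$ is the cokernel of a map $(W^1)^* \otimes \O_{\lambda}(-1) \to V^* \otimes \O_{\lambda}$, so $V^* \to H^0(\F_{|\lambda})$ is surjective. As $\F_{|\lambda}$ has at least $k+1-e$ trivial summands, $S$ is as stated.
\end{proof}

\section{Regular vector bundles and linear sections}

The first lemma is in the spirit of \cite{eghp}.

\begin{lemma}
\label{isol}
Let $\Lambda$ be a linear space.
\begin{itemize}
\item[(i)] If $\Gamma$ is a set of isolated points of $X \cap \Lambda$, the natural maps $\HH^0(L_{\bullet|\Lambda}(t)) \to H^0(\E_{|\Gamma}(t))$, for $t \in \mathbb Z$, and $H^0(\E) \to H^0(\E_{|\Gamma})$ are surjective.
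\item[(ii)] If a curve $C$ is an irreducible component of $X \cap \Lambda$, then $H^1(\E_{|C}(-1))=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The complex $L_{\bullet|\Lambda}$ is exact off $X \cap \Lambda$. In the derived category it is therefore the direct sum of a complex supported on $\Gamma$ and one supported away from $\Gamma$. The group $\HH^0$ of the first summand is the sum of the stalks of $\E \otimes \O_{\Lambda}$ at the points of $\Gamma$. This gives the first surjectivity. The second follows, because $H^j(L_{j|\Lambda})=0$ for $j \ge 1$, so that $H^0(L_{0|\Lambda}) = H^0(\E)$ maps onto $\HH^0(L_{\bullet|\Lambda})$.

For (ii), apply (i) to a general hyperplane section $\Gamma$ of $C$. It shows that $H^1(\E_{|C}(t-1)) \to H^1(\E_{|C}(t))$ is injective for every $t \ge 0$. Now use Serre vanishing.
\end{proof}

The next result is our main tool. The use of the exterior algebra is inspired by Green's linear syzygy theorem \cite{gr}.

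\begin{prop}
\label{key}
Let $T \subseteq \PP(\E)$ be an irreducible subvariety. Set $s = \dim \langle \varphi(T) \rangle$ and $\Lambda = \langle \pi(T) \rangle$. Then $\pi(T)$ lies in an irreducible component of $X \cap \Lambda$ of codimension at most $s$ in $\Lambda$.
\end{prop}
\begin{proof}
Let $(x,y) \in T$ be general. For general $(x_0,y_0), \ldots, (x_s,y_s) \in T$, the vector $y$ is a linear combination of the $y_i$. As $y_ix_i=0$, we get $yx_0 \cdots x_s=0$. Since $\pi(T)$ spans $\Lambda$, multilinearity gives
\begin{equation}
\label{ann}
yu_0 \cdots u_s=0 \quad \hbox{for all} \ u_0, \ldots, u_s \in \Lambda.
\end{equation}
Suppose that the statement is false. Then all components of $X \cap \Lambda$ through $x$ have codimension at least $s+1$. So there is a subspace $\Lambda' = \langle x,u_0, \ldots, u_s \rangle \subseteq \Lambda$ of dimension $s+1$ such that $x$ is isolated in $X \cap \Lambda'$.

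Let $K_\bullet$ be the Koszul resolution of the point $x$ on $\Lambda'$. Since $yx=0$, the transposes of the maps $u_{i_1} \wedge \cdots \wedge u_{i_j} \mapsto yu_{i_1} \cdots u_{i_j}$ form a morphism of complexes $L_{\bullet|\Lambda'} \to K_\bullet$. It lifts the surjection $y : \E \to \CC(x)$. By Lemma \ref{isol}(i), the induced map $\HH^0(L_{\bullet|\Lambda'}(-1)) \to \HH^0(K_\bullet(-1)) = \CC$ is surjective.

On the other hand, by \eqref{ann} the morphism factors through the subcomplex $K_s \to \cdots \to K_0$. After twisting by $\O(-1)$, its terms are sums of copies of $\O_{\PP^{s+1}}(-j)$ with $1 \le j \le s+1$. These have no cohomology, so the induced map is zero, a contradiction.
\end{proof}

\section{The fibration defined by a non-big vector bundle}
\label{fib}

In this section $\E$ is not big and $x \in X$ is a general point. The scheme of lines of $X$ through $x$ is a smooth subscheme of the projectivized tangent space. The lines through $x$ in the spaces $\Pi_y$, for $y \in E_x$ general, form an irreducible family, so they lie in a single component $\L$ of this scheme. By Lemma \ref{scroll},
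$$p := \dim \L = -K_X \cdot \ell-2 = b+k-1.$$
Let $\mathcal V$ be the component of the Fano scheme of lines of $X$ containing $\ell$. As $\L$ is canonically attached to $x$, it consists of all the lines of $\mathcal V$ through $x$.

By \cite[Thm.~IV.4.16]{ko} there are a dense open subset $X^0 \subseteq X$ and a smooth projective morphism $q : X^0 \to B^0$ whose fibers are the classes of points joined by chains of lines of $\mathcal V$. Let $F$ be the fiber through $x$ and let $m = \dim F$. The lines of $\mathcal V$ in $F$ form an irreducible family, since $\L$ is irreducible. Hence $\rho(F)=1$ by \cite[Prop.~IV.3.13.3]{ko}. Thus $F$ is a Fano manifold, $\E_{|F}$ is not big, and
\begin{equation}
\label{index}
{\rm Pic}(F) = \mathbb Z H, \qquad -K_F = (b+k+1)H, \qquad c_1(\E_{|F}) = bH.
\end{equation}
The variety $\L \subseteq \PP^{m-1}$ is the variety of minimal rational tangents of $F$. We use two known facts, valid for Fano manifolds of Picard number one for which this variety is smooth and irreducible of dimension $p$.
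\begin{itemize}
\item[(A)] If $\dim \langle \L \rangle \le 2p$, then $\langle \L \rangle = \PP^{m-1}$. Indeed, by Zak's theorem on tangencies the spans $\langle \L \rangle$ then form an integrable distribution, which must be all of $T_F$. See \cite[\S 1]{hm} or \cite[\S 2]{hw}.
\item[(B)] Let $G$ be the Grassmannian $G(2,a)$ or its general hyperplane section, that is a symplectic or odd-symplectic Grassmannian of planes, with $a \ge 5$. If $\L \subset \PP^{m-1}$ is projectively equivalent to the variety of lines through a general point of $G$, then $F \cong G$ \cite{mo, hl}.
\end{itemize}
By (A), \eqref{index} and the Kobayashi--Ochiai theorem, if $\L$ is a linear space, or a quadric of positive dimension, then $F$ is a linear space, respectively a quadric.

\begin{lemma}
\label{inside}
Let $Z \subseteq X \cap \Lambda$ be irreducible, with $\dim Z+\dim (F \cap \Lambda) > \dim \Lambda$. Then $Z \subseteq F$.

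In particular, if $F$ is a del Pezzo manifold of dimension $m \ge 5$, then it is a component of $X \cap \langle F \rangle$.
\end{lemma}
\begin{proof}
The variety $Z$ meets $F$. If $Z \not\subseteq F$, then $q$ is not constant on $Z \cap X^0$. Let $D$ be a general very ample divisor on $B^0$. The closure of $Z \cap q^{-1}(D)$ has dimension $\dim Z-1$ and is disjoint from $F \cap \Lambda$, which is impossible in $\Lambda$.

A del Pezzo manifold of dimension at least $5$ has degree at most $5$ \cite{fu}, hence codimension at most $3$ in its span. So the first part applies to any component of $X \cap \langle F \rangle$ containing $F$.
\end{proof}

\begin{thm}
\label{slope}
If $b<r$, then $F$ is a linear space or a quadric.
\end{thm}
\begin{proof}
We begin with the linear sections that lie in $F$.

\begin{claim}
\label{cone}
Let $Z \subseteq F$ be a positive dimensional component of a linear section of $X$. Then a general curve section of $Z$ is a smooth rational curve, and $Z$ is a cone with vertex any of its singular points.
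\end{claim}
\begin{proof}
If $Z$ is a curve, Lemma \ref{isol}(ii) gives
$$0 \le \chi(\E_{|Z}(-1)) = (b-r)\deg Z+r(1-p_a(Z)),$$
so $p_a(Z)=0$ and $Z \cong \PP^1$. If $\dim Z \ge 2$, a general curve section of $Z$ is again a component of a linear section of $X$. This proves the first assertion.

Suppose that $Z$ is not a cone with vertex $z \in Z$. Then the projection from $z$ is generically finite on $Z$. By Bertini's theorem, $\dim Z-1$ general hyperplanes through $z$ cut on $Z$ an irreducible and generically reduced curve. Its support is a component of a linear section of $X$, hence is smooth. Therefore $Z$ has multiplicity one at $z$, so it is smooth there.
\end{proof}

\begin{claim}
\label{vmrt}
We have $m-1 = \dim \langle \L \rangle \le 2p$, and $\L$ is a point or has sectional genus $0$.
\end{claim}
\begin{proof}
Let $C_x \subseteq F$ be the cone swept out by the lines of $\L$. It has dimension $b+k$. Set $\Lambda = \langle C_x \rangle$ and choose a subspace $E' \subseteq E_x$ of dimension $b+1$.

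For every $\ell' \in \L$, the globally generated bundle $\E_{|\ell'}$ has degree $b$, hence at least $r-b$ trivial summands. So there is $y \in E' \setminus \{0\}$ with $\ell' \subseteq \Pi_y$. It follows that there is an irreducible $T \subseteq \PP(\E)$ with $\pi(T)=C_x$ and $\dim \langle \varphi(T) \rangle \le b$. By Proposition \ref{key}, $C_x$ lies in a component $Z$ of $X \cap \Lambda$ of codimension at most $b$. By Lemma \ref{inside}, $Z \subseteq F$.

The embedded tangent space to $Z$ at $x$ contains $C_x$, so it is $\Lambda$. Thus either $Z=\Lambda$, or $Z$ is singular at $x$. In both cases, by Claim \ref{cone}, $Z$ is a cone with vertex $x$. As $\L$ is a component of the scheme of lines through $x$, we get $Z=C_x$. Hence $\dim \langle \L \rangle \le p+b \le 2p$, and we conclude by (A) and Claim \ref{cone}.
\end{proof}

Assume now that $F$ is neither a linear space nor a quadric. Its index is $p+2$, so $p+3 \le m \le 2p+1$. If $p \le 2$, then $F$ is a del Pezzo fivefold. It has sectional genus $1$, contradicting Lemma \ref{inside} and Claim \ref{cone}.

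Hence $p \ge 3$. By the classification of manifolds of sectional genus $0$ \cite{fu}, $\L$ is a smooth rational normal scroll of some degree $d \ge p$, or an isomorphic projection of one. The secant variety of the scroll in $\PP^{d+p-1}$ has dimension $\min\{2p+1,d+p-1\}$. Since $m-1 \le 2p$, we get that $d \le p+1$ and that $\L$ is linearly normal. So $\L$ is the Segre variety $\PP^1 \times \PP^{p-1}$ or a smooth hyperplane section of $\PP^1 \times \PP^p$. By (B), $F$ is $G(2,a)$ or its general hyperplane section, with $a \ge 5$. Its embedding in $\PP^N$ is an isomorphic projection $\sigma$ of the Pl\"ucker embedding.

Let $D = F \cap G(2,5)$, for a general $\CC^5 \subseteq \CC^a$. This is a del Pezzo manifold of dimension $5$ or $6$. In the Pl\"ucker embedding it has codimension $3$ in its span, and it is the intersection of $F$ with this span. Let $\Lambda$ be the span of $D$ in $\PP^N$ and let $Z \supseteq D$ be a component of $X \cap \Lambda$. Then $Z \subseteq F$ by Lemma \ref{inside}.

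We show that $\sigma$ is injective on the Pl\"ucker span of $Z$. If $Z$ is singular, it is a cone by Claim \ref{cone}. So it lies in an embedded tangent space of $F$, on which $\sigma$ is injective. If $Z$ is smooth, it has sectional genus $0$, dimension at least $5$ and codimension at most $3$ in $\Lambda$. So it is a linear space or a quadric, and it is linearly normal.

Therefore $Z$ and $D$ have the same Pl\"ucker span, whence $Z=D$. But $D$ has sectional genus $1$, contradicting Claim \ref{cone}.
\end{proof}

\begin{prop}
\label{four}
If $k \ge 4$, then $F$ is a linear space or a quadric.
\end{prop}
\begin{proof}
By Theorem \ref{slope} we can assume that $b \ge r$, so that $S$ is defined.

Suppose first that $k+e \ge 8$, or that the vertex of $S$ contains a plane. In the first case set $T=\widetilde S$. Proposition \ref{key}, with $s=1$, gives $S \subseteq \Sigma \subseteq X$, where $\Sigma$ is $\PP^{k+e}$ or a hypersurface in it. The Lefschetz theorem, which holds for singular hypersurfaces, gives $H^{2j}(\Sigma,\Q) = \Q H^j$ for $j \le 3$. In the second case let $T = \lambda \times \PP^2 \subset \widetilde S$ be the inverse image of a plane of the vertex.

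In both cases, for $j=2,3$, every class in $H^{2j}(X,\Q)$ pulls back to a multiple of $H^j$ on $T$, while $\xi H^{j-1}$ is not such a multiple. Hence both sides of \eqref{c2} and \eqref{c3} vanish on $T$. Thus $b=e$ and, for a plane $\Delta$ with $x \in \Delta \subset \Pi_y$,
$$\ch_2(\E) \cdot \Delta = -\frac b2, \qquad \ch_2(T_X) \cdot \Delta = \frac{b+k+1}{2} = \frac{p+2}{2}.$$
Let $\gamma \subset \L$ be the line parametrizing the lines of $\Delta$ through $x$. The formula for $c_1(\L)$ in \cite[Prop.~1.3]{ac} reads $-K_{\L} \cdot \gamma = \ch_2(T_X) \cdot \Delta+\frac p2$, and this equals $p+1$. So $K_{\L} \otimes \O_{\L}(p)$ is not nef, which forces $\L$ to be a linear space \cite{fu}. Hence $F$ is a linear space.

Otherwise $k+e \le 7$ and $k-e \le 1$. Then $(k,e)=(4,3)$ and the vertex of $S$ is a line $\ell_0$. Restricting \eqref{c2} to $\lambda \times \ell_0$ gives $b=3$, so $r \le 3$. For general $y,y' \in E_x$ the spaces $\Pi_y$ and $\Pi_{y'}$ share a line, so $\E$ is not big on $\Pi_y = \PP^4$. There $\E$ has a trivial quotient, so $c_1=3$ and $c_3=c_4=0$. Then $0 = s_4 = 81-27c_2+c_2^2$, which has no integer solution.
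\end{proof}

We now use \cite[Thm.~1]{lt}: a smooth variety of Picard number one carrying a non-big Ulrich bundle is a linear space or a quadric.

\begin{prop}
\label{rank}
If $\E$ is Ulrich and $n \le r+k+3$, then $F$ is a linear space or a quadric.
\end{prop}
\begin{proof}
Suppose not. Then $m \le n-1$ by the theorem just quoted, $b \ge r$ by Theorem \ref{slope}, and $b+k+1 \le m-1$ by \eqref{index}. Hence
$$r+k+2 \le b+k+2 \le m \le n-1 \le r+k+2.$$
So $b=r \ge 2$ and $F$ is a del Pezzo manifold of dimension $m \ge 5$. Let $\psi : F \to \PP^m$ be a general linear projection. By Lemmas \ref{inside} and \ref{isol}(i), the vector bundle $\psi_*(\E_{|F})$ is generated by global sections at a general point. Its degree is $\chi(\E_{|C}(-1)) = (b-r)\deg C=0$, where $C$ is an elliptic curve section of $F$. Therefore $\psi_*(\E_{|F})$ is trivial. Then $\E_{|F}$ is a non-big Ulrich bundle on $F$, contradicting \cite[Thm.~1]{lt}.
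\end{proof}

Once $F$ is known, regularity does pass to it.

\begin{lemma}
\label{reg}
If $F$ is a linear space or a quadric, then $\E_{|F}$ is $0$-regular.
\end{lemma}
\begin{proof}
Fix $1 \le i \le m$ and set $\Lambda = \langle F \rangle$. Let $U$ be the inverse image under $q$ of an affine neighbourhood of $q(F)$. As $F$ is a general fiber, the restriction $H^i(U,\E(-i)) \to H^i(\E_{|F}(-i))$ is surjective.

Let $K$ be the Koszul complex on $X$ of the linear forms defining $\Lambda$, placed in degrees $\le 0$ and tensored by $\E(-i)$. The above restriction factors through $\HH^i(U,K)$, so it is enough to show that this group vanishes. By regularity, $\HH^i(X,K)=0$.

By Lemma \ref{inside}, the components of $X \cap \Lambda$ other than $F$ have dimension at most $1$, and those of dimension $1$ meet $F$. So $(X \cap \Lambda) \setminus U$ is finite. Near it the cohomology sheaves of $K$ have support of dimension at most $1$. Hence $\HH^{i+1}_{X \setminus U}(K)=0$, and $\HH^i(U,K)=0$.
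\end{proof}

\section{Non-big regular vector bundles on projective spaces and quadrics}

In this section $\G$ is a non-big $0$-regular vector bundle of rank $r$ on $\PP^m$ or on $Q_m \subset \PP^{m+1}$, $m \ge 3$ in the latter case. We apply Notations \ref{res} and \ref{kbe} to $\G$ and write $\M = \M_{\G}$.

\begin{remark}
\label{theta}
Suppose that $e=k=1$. The Picard group of $\varphi^{-1}(Y^0)$ is generated by $H$ and $\xi$, so $\varphi^*\det \F = \xi$. Hence there is a linear map $\theta : W^0 \to \bigwedge^2 V$ sending each $y \in Y^0$ to a nonzero Pl\"ucker vector of the line $\Pi_y$. By continuity $\theta(E_x) \subseteq x \wedge V$ for all $x$. So $\theta$ induces a morphism from $\G^*$ to the restriction of $T_{\PP^N}(-2)$.
\end{remark}

The next result agrees with the conjecture of \cite{acm} on globally generated bundles with $c_1<m$.

\begin{prop}
\label{pm}
On $\PP^m$ we have $b=m-k$, and one of the following holds:
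\begin{itemize}
\item[(i)] there is an exact sequence $0 \to \O(-1)^{\oplus b} \to \O^{\oplus (r+b)} \to \G \to 0$;
\item[(ii)] $k=1$, $m \ge 3$ and $\G$ is of type $\Omega_{\PP^m}(2)$;
\item[(iii)] $k=1$, $m \ge 5$ is odd and $\G$ is of type $\Omega^{m-2}_{\PP^m}(m-1)$.
\end{itemize}
\end{prop}
\begin{proof}
Lemma \ref{scroll} gives $b=m-k$. The restrictions of $\G$ to linear subspaces are $0$-regular, so the numbers
$$b_j = h^0(\G_{|\PP^j}(-1)) = \chi(\G_{|\PP^j}(-1)), \quad 1 \le j \le m,$$
do not depend on the subspace. We have $b_1=b$ and $b_2 = \ch_2(\G)+\frac b2$, and $b_j=0$ implies $b_{j+1}=0$. A flag $x \in \PP^1 \subset \cdots \subset \PP^m$ filters the fiber $\M(x) = H^0(\G \otimes \mathcal I_x)$ with quotients $H^0(\G_{|\PP^j}(-1))$. In particular $\rk \M = b_1+\cdots+b_m$.

If $m=1$ or $b_2=0$, then $\M(1)$ is globally generated with $c_1=0$. So it is trivial and (i) holds. If $k \ge 2$, restricting \eqref{c2} to a plane in $\Pi_y$ gives $b_2=0$ (for $b=0$ the bundle $\G$ is trivial). We can thus assume that $k=1$ and $b_2 \ge 1$. On $\widetilde S$ we have $H^2=e$ and $\xi H=1$, so \eqref{c2} becomes
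\begin{equation}
\label{eb}
e(b_2+1) = b = m-1.
\end{equation}
The fiber of $\M^*(-1) \subset W^1 \otimes \O$ at $x$ is $W^0x = \{z \in W^1 : zx=0\}$. For a linear subspace $\Lambda$ set
$$I_{\Lambda} = H^0(\M^*_{|\Lambda}(-1)) = \{z \in W^1 : zv=0 \ \hbox{for all} \ v \in \Lambda\}.$$
Then $I_{\langle \Lambda,\Lambda' \rangle} = I_{\Lambda} \cap I_{\Lambda'}$. By Serre duality, if $\dim \Lambda=j \ge 1$,
\begin{equation}
\label{dual}
I_{\Lambda}^* \cong H^j(\M_{|\Lambda}(-j)) \cong H^{j-1}(\G_{|\Lambda}(-j)).
\end{equation}
For $y \in Y^0$ and $\ell = \Pi_y$ we have $yV \subseteq I_{\ell}$, and both have dimension $m-1$. So $I_{\ell}=yV$.

\begin{claim}
If $e \ge 2$, then (iii) holds.
\end{claim}
\begin{proof}
The spaces $yV$, for $y \in \lambda$, form a subbundle of $W^1 \otimes \O_{\lambda}$ isomorphic to $(V \otimes \O_{\lambda}/\F^*_{|\lambda})(-1)$, which has $h^0=e$. Hence $\dim I_{\langle S \rangle} \le e = b-eb_2$.

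Write $\langle S \rangle = \PP^{e+1}$ as the span of $e$ planes $\Delta_i$ containing $\ell=\Pi_y$, with $y \in \lambda$. As $\chi(\G_{|\Delta_i}(-2)) = b_2-b$, we get from \eqref{dual} that $I_{\Delta_i}$ has codimension $b_2-h^0(\G_{|\Delta_i}(-2))$ in $I_{\ell}$. The intersection of these $e$ subspaces has codimension at least $eb_2$. Therefore $h^0(\G_{|\Delta_i}(-2))=0$ and the subspaces are transverse. For $\Theta = \langle \Delta_1,\Delta_2 \rangle$ this gives $h^0(\G_{|\Theta}(-3))=0$ and $h^2(\G_{|\Theta}(-3)) = \dim I_{\Theta} = b-2b_2$. Thus
$$b_3-2b_2+b = \chi(\G_{|\Theta}(-3)) \le b-2b_2,$$
that is $b_3=0$.

It follows that $\rk \M = b+b_2$ and $H^0(\M_{|\PP^2})=0$. The bundle $\M(1)$ is $0$-regular with $c_1=b_2$, and the argument that gave (i) applies to it:
\begin{equation}
\label{stm}
0 \to \O(-1)^{\oplus b_2} \to \O^{\oplus (b+2b_2)} \to \M(1) \to 0.
\end{equation}
We now bound $b_2$ as one does for uniform Steiner bundles \cite{mm}. Let $\mathcal U$ and $\mathcal Q$ be the universal subbundle and quotient bundle on $G(2,V)$. Since $\M^*$ is globally generated, $H^1(\M^*(-1))$ vanishes on every line. So the dual of \eqref{stm} gives an exact sequence on $G(2,V)$
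$$0 \to \mathcal I \to \O^{\oplus (b+2b_2)} \to (\mathcal U^*)^{\oplus b_2} \to 0,$$
with $\mathcal I$ of rank $m-1$. Hence $c(\mathcal I^*) = c(\mathcal Q)^{b_2}$. If $b_2 \ge 2$ we get $c_{2m-2}(\mathcal I^*) \ge c_{m-1}(\mathcal Q)^2=1$, which is absurd. So $b_2=1$, $m=2e+1$ and $\M \cong T_{\PP^m}(-2) \cong \Omega^{m-1}_{\PP^m}(m-1)$. Now apply Remark \ref{type}.
\end{proof}

\begin{claim}
If $e=1$, then (ii) holds.
\end{claim}
\begin{proof}
Here $b_2=m-2$ by \eqref{eb}. Set $\H = \Omega_{\PP^m}(2)$. Remark \ref{theta} gives a morphism $\H \to \G$, hence morphisms $\M_{\H} \to \M$ and
$$\theta_{\Lambda} : \Lambda^{\perp} = H^0(\H_{|\Lambda}(-1)) \to H^0(\G_{|\Lambda}(-1)),$$
where $\Lambda^{\perp}$ is the space of linear forms vanishing on $\Lambda$. At a point $x$, the induced map $\M^*(-1) \to \M_{\H}^*(-1)$ is $wx \mapsto \theta(w) \wedge x$. Let $\ell=\Pi_y$ with $y \in Y^0$, and let $x \in \ell$ and $u \in V$. At the point $x+\varepsilon u$ this map sends $yu = \varepsilon^{-1}y(x+\varepsilon u)$ to $\theta(y) \wedge u$, so it does the same at $x$. Hence it is injective on $I_{\ell}=yV$. By \eqref{dual}, $\theta_{\ell}$ is surjective, and therefore bijective.

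For a plane $\Delta \supset \ell$ it follows that $\theta_{\Delta}$ is injective, and so bijective, because $b_2=m-2$. Let $\Lambda \supsetneq \ell$ be a linear subspace. It is covered by such planes. So a section of $\G_{|\Lambda}(-1)$ is determined by its restriction to $\ell$, and this restriction lies in $\bigcap_{\Delta} \theta_{\ell}(\Delta^{\perp}) = \theta_{\ell}(\Lambda^{\perp})$. Thus $\theta_{\Lambda}$ is bijective.

Using a flag through $\ell$, we see that $\M_{\H} \to \M$ is bijective at $x$. The two bundles have the same determinant, so they are isomorphic. We conclude by Remark \ref{type}.
\end{proof}

The two claims complete the proof.
\end{proof}

Recall that the Ulrich bundles on $Q_m$ are the sums of spinor bundles. For $m \ge 3$, the non-big ones are exactly those in the table of Theorem \ref{main1}, by \cite[Thm.~1]{lms2}.

\begin{prop}
\label{qm}
On $Q_m$, $m \ge 3$, one of the following holds:
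\begin{itemize}
\item[(i)] $\G$ is of type $\H$, with $\H$ in the table of Theorem \ref{main1}, and $k \le 3$;
\item[(ii)] $e=k=1$ and $2 \le r \le \frac m2$.
\end{itemize}
In case (ii) with $r \ge m-3$, either $\G$ is as in Theorem \ref{main1}(ii)(d), or $m=5$, $r=2$ and $c(\G) = 1+3H+3H^2$.
\end{prop}
\begin{proof}
We have $k \le \frac m2$ and $b=m-1-k \ge 1$, so $r \ge 2$. As $\ch_2(T_{Q_m}) = \frac{m-2}{2}H^2$, equation \eqref{c2} gives
\begin{equation}
\label{chq}
\ch_2(\G) \cdot H^{k-1} \cdot S = \frac{b(2-e)}{2}, \qquad \ch_2(\G) \cdot \Delta = \frac{2-b}{2} \ \hbox{ for a plane } \Delta \subseteq \Pi_y.
\end{equation}
Set $\tau = \ch_2(\G) \cdot H^{m-2}$. We first check that $\tau \le 0$ unless $e=k=1$.
\begin{itemize}
\item If $m \ne 4$, then $H^4(Q_m,\Q) = \Q H^2$, and $k \ge 2$ implies $b \ge 2$. So \eqref{chq} gives $\tau \le 0$.
\item If $m=4$ and $k=2$, then $S$ is the tangent hyperplane section at $x$. So $e=2$ and $\tau=0$.
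\item If $m=4$, $k=1$ and $e \ge 2$, then $S$ is the cone over a conic or a twisted cubic in $Q_2$. In the first case $\tau=0$. In the second, $S$ has class $H^2+\Delta$ for some plane $\Delta$, and $\tau = -1-\ch_2(\G) \cdot \Delta = -\chi(\G_{|\Delta}(-1))$. As $\M(1)$ is globally generated, $H^1(\G_{|\Delta}(-1)) = H^2(\M_{|\Delta}(-1))=0$. So $\tau \le 0$.
\end{itemize}

Suppose that $\tau \le 0$. On a smooth surface section, regularity and Riemann--Roch give $h^0(\G_{|Q_2}(-1)) = \tau$, so this number is zero. By regularity again, $H^0(\G) \otimes H^0(\O_{Q_2}(t)) \to H^0(\G_{|Q_2}(t))$ is onto for $t \ge 0$. Hence $H^1(\M_{|Q_2}(t))=0$ for every $t$. By the usual induction on hyperplane sections, $\M$ has no intermediate cohomology. Moreover $H^0(\M)=0$, and $H^m(\M(1-m))=0$ because $H^{m-1}(\G(1-m)) = H^m(\O_{Q_m}(1-m))=0$.

Thus $\M(1)$ is Ulrich, hence a sum of spinor bundles. By \cite[Thm.~2.8]{ot1}, $\M \cong \M_{\H}$ for a sum of spinor bundles $\H$. By Remark \ref{type}, $\G$ is of type $\H$ and $\H$ is not big. So $\H$ is in the table, and $k = m-1-\frac12 \rk \H \le 3$.

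Suppose now that $e=k=1$, so that $b=m-2$. Remark \ref{theta} gives a morphism $\G^*(2) \to T_{Q_m}$ with isotropic image. Its kernel at $x$ is $N_x = E_x \cap \ker \theta$. Let $(x,y) \in \PP(\G)$ be general and let $y_0 \in N_x$. Then $\Pi_{y+\varepsilon y_0} = \Pi_y$ for small $\varepsilon$, so $y_0 \in N_{x'}$ for all $x' \in \Pi_y$. Hence the rational map $x \mapsto N_x$ is constant on a general line $\Pi_y$, and this line avoids its indeterminacy locus. As $\rho(Q_m)=1$, the map is constant. So $N_x \subseteq H^0(\G^*) = H^m(\G(-m))^*=0$. Therefore $\G^*(2)$ is an isotropic subsheaf of $T_{Q_m}$, and $r \le \frac m2$.

If moreover $r \ge m-3$, then $(m,r)$ is $(4,2)$, $(5,2)$ or $(6,3)$. For $(5,2)$ the Chern classes follow from \eqref{chq}.

For $(4,2)$ we have $T_{Q_4} = \Sp' \otimes \Sp''$. Up to exchanging the factors, $\G^*(2) \subseteq \O(-t) \otimes \Sp''$ for a saturated subsheaf $\O(-t) \subset \Sp'$, with $t \ge 0$. Comparing degrees gives $2 \le 1-2t$, a contradiction.

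For $(6,3)$ we have $T_{Q_6} = \bigwedge^2 \H$ for either spinor bundle $\H$. The maximal isotropic subspaces of one of the two families are the spaces $\sigma \wedge \H$. So, for a suitable $\H$, there is a saturated subsheaf $\O(-t) \subset \H$, with $t \ge 0$, such that $\G^*(2) \subseteq (\H/\O(-t))(-t)$ in codimension one. Comparing degrees gives $2 \le 2-2t$. Hence $t=0$, and $\G^*(2) = \H/\O$ in codimension one. A nonzero section of $\H$ vanishes nowhere or on a $\PP^3$ \cite{ot1}, so $\H/\O$ is reflexive. Thus $\H/\O \cong \G^*(2)$ is locally free, and $\G$ is as in (d).
\end{proof}

\section{Non-big Ulrich vector bundles in higher dimension}

In this section we prove Theorems \ref{main1} and \ref{main2}. We return to the notation of Section \ref{fib}. We first show that case (i) of Proposition \ref{pm} determines the structure of the whole of $X$.

\begin{prop}
\label{steiner}
Suppose that $F=\PP^m$, that $\E_{|F}$ is as in Proposition \ref{pm}(i), and that $\E_{|F} \not\cong T_{\PP^2}(-1)$. Then $(X,\O_X(1),\E)$ is a Steiner triple of type $(m,m-k)$.
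\end{prop}
\begin{proof}
Let $\ell \subset X$ be any line with $c_1(\E) \cdot \ell=b$. As $\M_{\E}(1)$ is globally generated, $H^0(\E) \to H^0(\E_{|\ell})$ is surjective. So $A_{\ell} = \sum_{x \in \ell} E_x \subseteq W^0$ has dimension $r+b$.

Say that a positive dimensional linear space $\Lambda \subseteq X$, whose lines have this degree, is \emph{good} if $A_{\ell}$ is the same space $A_{\Lambda}$ for all lines $\ell \subseteq \Lambda$. A linear space containing a good plane is good, since a morphism from a Grassmannian that contracts a curve is constant. On a good $\Lambda$, the kernel of $A_{\Lambda}^* \otimes \O_{\Lambda} \to \E_{|\Lambda}$ is $\O(-1)^{\oplus b}$ on every line, hence on $\Lambda$.

The general fiber $F$ is good, because $h^0(\E_{|F})=r+b$. So every limit of general fibers is a good $\PP^m$. These limits cover $X$.

\begin{claim}
If two limits $F_1,F_2$ have a point $x$ in common, then $A_{F_1}=A_{F_2}$.
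\end{claim}
\begin{proof}
If $b=0$ both spaces are $E_x$. Let $b \ge 1$. Then $c_m(\E_{|F}) \ne 0$, so $r \ge m \ge b+1$. As $T_{\PP^2}(-1)$ is excluded, $r \ge 3$.

For $y \in E_x \setminus \{0\}$, the space $\Pi_y \cap F_i$ is cut on $F_i$ by $b$ linear forms vanishing at $x$ and depending linearly on $y$. So it has dimension at least $m-b \ge 1$. We can choose $y$ so that $\Pi_y \cap F_1$ contains a plane. This is clear if $b \le m-2$. If $b=m-1$, it holds because $r \ge 3$ and the $b \times m$ matrices of non-maximal rank form a cone of codimension $2$.

For this $y$ the linear space $\Pi_y$ is good, and it shares a line with each $F_i$. Hence $A_{F_1} = A_{\Pi_y} = A_{F_2}$.
\end{proof}

For $x \in X$ set $A_x = A_{F_1}$, where $F_1$ is any limit through $x$. The map $x \mapsto A_x$ has closed graph and $X$ is smooth, so it is a morphism to a Grassmannian. Let $J_x = A_x x \subseteq W^1$. We have exact sequences
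\begin{equation}
\label{aj}
0 \to E_x \to A_x \stackrel{x}{\longrightarrow} J_x \to 0,
\end{equation}
so $\dim J_x=b$. On a limit $F_1$ the spaces $J_x$ form a trivial subbundle of $W^1 \otimes \O_{F_1}$, so they are constant. Thus $g : x \mapsto (A_x,J_x)$ is a morphism to a product of Grassmannians that contracts every limit.

The fiber of $g$ over a point $(A,J)$ of the image lies in the linear space $\Lambda = \{v \in \PP^N : Av \subseteq J\}$. For $v \in \Lambda$ we have $E_v \ne 0$, because $\dim A > \dim J$. Hence $\Lambda \subseteq X$. Now $g$ contracts a limit $F_1 \subseteq \Lambda$, so it is constant on $\Lambda$, and the fiber is exactly $\Lambda$. By Lemma \ref{inside} the general fiber is $F$.

Let $f : X \to B$ be the induced morphism onto the normalization of $g(X)$. The dual of \eqref{aj} is the exact sequence required in Definition \ref{st}.
\end{proof}

For a Steiner triple of type $(m,b)$ with $b<m$, the restriction of $\E$ to a general fiber has $r+b$ sections. So the fibers of $\varphi$ have dimension at least $m-b$, that is
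\begin{equation}
\label{nu}
\nu(\E) \le n+r-1-(m-b).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]

\hskip 3cm

One implication is \eqref{nu}. Conversely, let $\nu(\E) \le n+r-5$, that is $k \ge 4$. By Proposition \ref{four} and Lemma \ref{reg}, $F$ is a linear space or a quadric and $\E_{|F}$ is $0$-regular. By \eqref{index}, $\E_{|F}$ has the same invariants $b$ and $k$ as $\E$. Proposition \ref{qm} excludes the quadric, and Propositions \ref{pm} and \ref{steiner} give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]

\hskip 3cm

In case (i), $\E$ is not big by \eqref{nu}. In case (ii) it is enough to see that $\E_{|F}$ is not big, and we use Remark \ref{type}. In (a), $\PP(\Omega_{\PP^m}(2))$ is mapped onto the Grassmannian of lines, which has smaller dimension. In (b) the top Segre class is $c_m(\Omega_{\PP^m}(2))$, which vanishes for odd $m$. Case (c) is \cite[Thm.~1]{lms2}. In (d), \cite[Rmk.~2.9]{ot1} gives $c(\E_{|F}) = 1+4H+6H^2+(4H^3-2\Theta)$, with $\Theta$ the class of a $3$-plane. Using $\Theta^2=0$ and $2H\Theta=H^4$ one finds $s_6=0$.

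Conversely, assume that $\E$ is not big. If $r=1$, then $b=0<r$. If $r \ge 2$, either hypothesis gives $r \ge n-4$, hence $n \le r+k+3$. By Theorem \ref{slope} and Proposition \ref{rank}, $F$ is a linear space or a quadric. By Lemma \ref{reg}, $\E_{|F}$ is $0$-regular.

Let $F=\PP^m$. Propositions \ref{pm} and \ref{steiner} give (i), (ii)(a) or (ii)(b). Note that the bundle excluded in Proposition \ref{steiner} is $\Omega_{\PP^2}(2)$.

Let $F=Q_m$. Then $m \ge 3$, since $\rho(F)=1$ and $F$ contains lines, and $r \ge 2$. If $m=n$ we are in case (ii)(c) by \cite[Thm.~1]{lms2}. If $m<n$, then $r \ge m-3$. So Proposition \ref{qm} gives (ii)(c) or (ii)(d), unless $m=5$, $r=2$ and $c(\E_{|F}) = 1+3H+3H^2$.

In the latter case $n=6$. By Serre duality $\E^*(K_X+7H)$ is Ulrich, hence globally generated. Its restriction to $F$ is $\E_{|F}^*(2)$, which has $c_1=H$ and $c_2=H^2$. Its third Segre class is $c_1^3-2c_1c_2=-H^3$, which is impossible for a globally generated bundle.
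\end{proof}

\begin{remark}
\label{glob}
By \cite[Thm.~2]{bcd}, if the general class of an unsplit covering family of rational curves has codimension at most $3$, then its classes are the fibers of an elementary Mori contraction. So the fibration in Theorem \ref{main1}(ii) extends to such a contraction when $n-m \le 3$.

In Theorem \ref{main1}(i), $f$ need not be equidimensional \cite[Thm.~1(v1)]{lms1}. When $(X,\O_X(1)) = (\PP(\mathcal R),\O_{\PP(\mathcal R)}(1))$ is a $\PP^m$-bundle over $B$, the Leray spectral sequence makes the Ulrich condition explicit. A bundle $\E$ as in Definition \ref{st} is then Ulrich if and only if the induced maps
$$\mathcal A \otimes S^j\mathcal R^* \otimes \det \mathcal R^* \to \mathcal B \otimes S^{j-1}\mathcal R^* \otimes \det \mathcal R^*, \quad 0 \le j \le \dim B,$$
with $S^{-1}=0$, are isomorphisms in cohomology.
\end{remark}

\begin{remark}
\label{occur}
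Each of (i) and (ii)(a)--(d) occurs. For $0 \le j \le m$ and $1 \le t \le m+1$, the bundle $\Omega^j_{\PP^m}(j+1-t)$ has cohomology only for $t=j+1$. So $\Omega^j_{\PP^m}(j+1) \boxtimes \O_{\PP^1}(j)$ is Ulrich on the Segre variety $\PP^m \times \PP^1$. The values $j=1$ and $j=m-2$ give (a) and (b). Direct sums of those with $j=m-1$ and $j=m$ give Steiner triples of every type. Case (c) occurs on $Q_m$ itself.

For (d), set $\G = (\H/\O)^*(2)$ and consider $0 \to \G \to \H^*(2) \to \O_{Q_6}(2) \to 0$. The map $H^0(\H^*(1)) \to H^0(\O_{Q_6}(1))$ is Clifford multiplication by a non-isotropic spinor, so it is bijective. Hence, for $1 \le t \le 7$, $\G(-t)$ has cohomology only for $t=2$. So $\G \boxtimes \O_{\PP^1}(1)$ is Ulrich on $Q_6 \times \PP^1$, and here $r=n-4$.
\end{remark}

\begin{remark}
\label{cay}
Let $\mathcal C$ be a Cayley bundle on $Q_5$ \cite{ot2}. The rank two bundle $\G = \mathcal C(2)$ is globally generated, with $c(\G) = 1+3H+3H^2$. So $s_5(\G^*)=0$. By \cite{ot2}, for $1 \le t \le 7$, $\G(-t)$ has cohomology only for $t=2,6$. Therefore
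$$\G \boxtimes \O_{\PP^1}(1) \boxtimes \O_{\PP^1}(5)$$
is a non-big Ulrich bundle on $Q_5 \times \PP^1 \times \PP^1$, with $F=Q_5$. It has $n=7$ and $r=n-5$, and it is not in the list of Theorem \ref{main1}.
\end{remark}

\begin{thebibliography}{LMS2}

\bibitem[AC]{ac} C.~Araujo, A.-M.~Castravet. \emph{Polarized minimal families of rational curves and higher Fano manifolds}. Amer. J. Math. 134 (2012).

\bibitem[ACM]{acm} C.~Anghel, I.~Coand\u a, N.~Manolache. \emph{Globally generated vector bundles on $\PP^n$ with $c_1=4$}. arXiv:1305.3464.

\bibitem[BCD]{bcd} L.~Bonavero, C.~Casagrande, S.~Druel. \emph{On covering and quasi-unsplit families of curves}. J. Eur. Math. Soc. 9 (2007).

\bibitem[EGHP]{eghp} D.~Eisenbud, M.~Green, K.~Hulek, S.~Popescu. \emph{Restricting linear syzygies: algebra and geometry}. Compos. Math. 141 (2005).

\bibitem[F]{fu} T.~Fujita. \emph{Classification theories of polarized varieties}. Cambridge University Press, 1990.

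\bibitem[G]{gr} M.~Green. \emph{The Eisenbud--Koh--Stillman conjecture on linear syzygies}. Invent. Math. 136 (1999).

\bibitem[H]{hw} J.-M.~Hwang. \emph{Geometry of minimal rational curves on Fano manifolds}. ICTP Lect. Notes 6, 2001.

\bibitem[HL]{hl} J.-M.~Hwang, Q.~Li. \emph{Characterizing symplectic Grassmannians by varieties of minimal rational tangents}. J. Differential Geom. 119 (2021).

\bibitem[HM]{hm} J.-M.~Hwang, N.~Mok. \emph{Rigidity of irreducible Hermitian symmetric spaces of the compact type under K\"ahler deformation}. Invent. Math. 131 (1998).

\bibitem[K]{ko} J.~Koll\'ar. \emph{Rational curves on algebraic varieties}. Springer, 1996.

\bibitem[LM]{lm} A.F.~Lopez, R.~Mu\~noz. \emph{On the classification of non-big Ulrich vector bundles on surfaces and threefolds}. arXiv:2101.04207.

\bibitem[LMS1]{lms1} A.F.~Lopez, R.~Mu\~noz, J.C.~Sierra. \emph{On the classification of non-big Ulrich vector bundles on fourfolds}. arXiv:2205.10143.

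\bibitem[LMS2]{lms2} A.F.~Lopez, R.~Mu\~noz, J.C.~Sierra. \emph{Non-big Ulrich bundles: the classification on quadrics and the case of small numerical dimension}. Manuscripta Math. 174 (2024).

\bibitem[LS]{ls} A.F.~Lopez, J.C.~Sierra. \emph{A geometrical view of Ulrich vector bundles}. arXiv:2105.05979.

\bibitem[LT]{lt} A.F.~Lopez, Y.~Takahashi. \emph{On the classification of non-big Ulrich bundles on varieties with Picard number one}. arXiv:2611.38837.

\bibitem[MM]{mm} S.~Marchesi, R.M.~Mir\'o-Roig. \emph{Uniform Steiner bundles}. Ann. Inst. Fourier 71 (2021).

\bibitem[M]{mo} N.~Mok. \emph{Recognizing certain rational homogeneous manifolds of Picard number 1 from their varieties of minimal rational tangents}. AMS/IP Stud. Adv. Math. 42, 2008.

\bibitem[O1]{ot1} G.~Ottaviani. \emph{Spinor bundles on quadrics}. Trans. Amer. Math. Soc. 307 (1988).

\bibitem[O2]{ot2} G.~Ottaviani. \emph{On Cayley bundles on the five-dimensional quadric}. Boll. Un. Mat. Ital. A (7) 4 (1990).

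\end{thebibliography}

\end{document}
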